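\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Tc}{\mathfrak{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\GC}{\overline{\mathcal{G}}}
\newcommand{\OS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{Which operator systems correspond to channels in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

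\begin{document}
\maketitle

\begin{abstract}
Every operator system of matrices is the operator graph of a channel \cite{Duan}. In \cite{Yashin} weak operator closedness was proposed as the criterion in separable spaces, and an extension to non-separable spaces was suggested. That criterion is valid only for closures of operator graphs. We prove that the operator graphs themselves form a complete analytic set, so no Borel criterion for them exists. For closures we show that separability is the exact limit of validity of the criterion. In arbitrary dimension we find necessary and sufficient conditions for systems with a faithful normal state, systems of classical graphs, and von Neumann algebras.
\end{abstract}

\section{Introduction}
\label{intro}

Shannon \cite{Shannon} described the zero-error codes of a classical channel in terms of its confusability graph. For a quantum channel the same role is played by an operator system, called the \emph{operator graph} of the channel \cite{DSW}. Weaver \cite{Weaver} took weak$^*$ closed operator systems as the starting point for a theory of quantum graphs. It is then natural to ask which operator systems come from channels. In finite dimensions all of them do \cite{Duan,CCH}. The same holds for quantum graphs over finite-dimensional $C^*$-algebras \cite{Verdon}; see \cite{Daws26} for an operator-algebraic proof and an extension to symmetric relations.

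The infinite-dimensional problem was taken up by Yashin \cite{Yashin}. He defines the operator graph as the range of the dual of the complementary channel. His main statement is that an operator system on a separable space is such a range if and only if it is closed in the weak operator topology. He also suggests that the construction should work without separability.

The range need not be closed, however, as an example of Daws \cite[Example 4.21]{Daws25} shows. What the construction of \cite{Yashin} proves is that a closed operator system on a separable space is the \emph{closure} of an operator graph. Two questions remain, and we have not found either of them answered in the literature. Which operator systems are closures of operator graphs when the space is arbitrary? And which are operator graphs themselves?

For the first question, we show that the criterion of \cite{Yashin} fails on every non-separable space. Theorems \ref{faithful}--\ref{algebras} give the correct conditions for three classes of systems, the first of which contains the whole separable case. For one explicit system the answer depends on the continuum hypothesis.

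For the second question, we find all $C^*$-algebras that are operator graphs (Theorem \ref{algebras}). Our principal result, Theorem \ref{complete}, concerns general closed systems on a separable space: deciding whether such a system is an operator graph is exactly as hard as deciding whether a countable tree has an infinite branch. Thus the criterion of \cite{Yashin} cannot be repaired by adding any Borel condition.

Section \ref{notation} fixes the definitions. Section \ref{preliminaries} collects the known facts that we use, including the valid part of the theorem of \cite{Yashin}. The new results are proved in section \ref{main}.

\section{Notation}
\label{notation}

Hilbert spaces $\HH,\HK,\HE,\HL$ may have any dimension. We write $\Bd(\HH)$ for the bounded operators, $\Tc(\HH)$ for the trace class, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The weak operator and ultraweak topologies are denoted by $wo$ and $\sigma wo$. The words \emph{closed}, \emph{dense} and \emph{total} (having dense span), when applied to sets of operators without qualification, refer to $\sigma wo$. A map is \emph{normal} if it is $\sigma wo$-continuous.

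An \emph{operator system} is a self-adjoint subspace $\OS\subset\Bd(\HH)$ containing $I$. For $\rho\in\Tc(\HH)$ we put
\[
\|\rho\|_{\OS}=\sup\{|\tr(\rho X)| : X\in\OS,\ \|X\|\le1\}.
\]

A channel $\Phi:\Tc(\HH)\to\Tc(\HK)$ has the form $\Phi(\rho)=\tr_{\HE}(V\rho V^*)$, where $V:\HH\to\HK\otimes\HE$ is an isometry. Its complementary channel is $\hat\Phi(\rho)=\tr_{\HK}(V\rho V^*)$. The dual of $\hat\Phi$ is
\begin{equation}\label{psi}
\Psi:\Bd(\HE)\to\Bd(\HH),\qquad \Psi(B)=V^*(I\otimes B)V.
\end{equation}
An orthonormal basis $\{|i\rangle\}$ of $\HE$ gives Kraus operators $V_i$ of $\Phi$, with $\Psi(|i\rangle\langle j|)=V_i^*V_j$ and $\sum_iV_i^*V_i=I$.

\begin{definition}
The \emph{operator graph} of $\Phi$ is $\GG(\Phi)=\Psi(\Bd(\HE))$, as in \cite{Yashin}. Its closure, which is the closed span of the operators $V_i^*V_j$, is denoted by $\GC(\Phi)$.
\end{definition}

Every normal unital completely positive map $\Bd(\HE)\to\Bd(\HH)$ has the form \eqref{psi}. So operator graphs are precisely the ranges of such maps. We may also use a product $\prod_\alpha\Bd(\HE_\alpha)$ as the domain, by composing with the block-diagonal projection of $\Bd(\bigoplus_\alpha\HE_\alpha)$.

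A \emph{resolution of identity} is a family of positive operators $A_k$ with $\sum_kA_k=I$ in $\sigma wo$. It defines the map $\Psi(B)=\sum_k\langle k|B|k\rangle A_k$, and we say that the corresponding channel has a \emph{classical environment}. In this case $\GC(\Phi)$ is the closed span of the $A_k$.

For separable $\HH$, let $\mathrm{OS}(\HH)$ be the set of closed operator systems, with the $\sigma$-algebra generated by the functions $\OS\mapsto\|\rho\|_{\OS}$. This is the Effros Borel structure, and it is standard \cite{Effros}. (Among closed subspaces, operator systems are singled out by the Borel conditions $|\tr\rho|\le\|\rho\|_{\OS}=\|\rho^*\|_{\OS}$ for $\rho$ in a countable dense set.)

A subset of a standard Borel space is \emph{analytic} if it is the projection of a Borel subset of a product of such spaces. It is \emph{complete analytic} if, moreover, every analytic set is its preimage under some Borel map. Such a set is not Borel, and its complement is not analytic. A \emph{tree} is a set of finite sequences in $\Nat=\{1,2,\dots\}$ that contains the initial segments of its members. The trees having an infinite branch form a complete analytic subset of the compact space of all trees \cite[27.1]{Kechris}.

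\section{Preliminaries}
\label{preliminaries}

We begin with the closed range theorem in the form that we need.

\begin{proposition}\label{range}
A closed operator system $\OS$ equals $\GG(\Phi)$ if and only if there is $c>0$ such that
\begin{equation}\label{twosided}
c\|\rho\|_{\OS}\le\|\hat\Phi(\rho)\|_1\le\|\rho\|_{\OS},\qquad \rho\in\Tc(\HH).
\end{equation}
A norm closed operator graph is $\sigma wo$-closed.
\end{proposition}
\begin{proof}
Let $\OS_1$ be the unit ball of $\OS$, and let $C$ be the image under $\Psi$ of the unit ball of $\Bd(\HE)$. Both sets are absolutely convex and $\sigma wo$-compact, and $\|\hat\Phi(\rho)\|_1=\sup_{X\in C}|\tr(\rho X)|$. By the bipolar theorem, \eqref{twosided} means $c\OS_1\subset C\subset\OS_1$. By the open mapping theorem, this holds for some $c$ exactly when $\OS=\GG(\Phi)$.

If $\GG(\Phi)$ is norm closed, the open mapping theorem shows that its unit ball is the intersection of a multiple of $C$ with the unit ball of $\Bd(\HH)$. This set is compact, so the Krein--\v Smulian theorem applies.
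\end{proof}

The next statement is what the construction of \cite{Yashin}, modelled on \cite{Duan}, yields.

\begin{proposition}\label{duan}
If a closed operator system $\OS$ has a countable total subset, then $\OS=\GC(\Phi)$ for a channel with a classical environment. The hypothesis always holds when $\HH$ is separable.
\end{proposition}
\begin{proof}
Take a total sequence of self-adjoint contractions $X_k\in\OS$, $k\ge1$. Put $A_k=2^{-k-1}(I+X_k)$ and $A_0=I-\sum_{k\ge1}A_k$. This is a resolution of identity in $\OS$, and its closed span contains $I$ and all $X_k$. For separable $\HH$ the ball $\OS_1$ is compact and metrizable, hence separable.
\end{proof}

Here, as in \cite{Yashin}, $\sum_k\|A_k\|<\infty$. So $\Psi$ is a compact operator, and its range is not even norm closed unless $\dim\OS<\infty$. Thus \cite[Lemma 1]{Yashin}, which asserts that $\GG(\Phi)$ is $wo$-closed, is false. Its proof replaces a compression of a von Neumann algebra by an intersection. Likewise, the proof of the theorem in \cite{Yashin} identifies the range of $\Psi$ with its closure.

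We also use two facts about von Neumann algebras. The first is a theorem of Chu \cite{Chu}.

\begin{proposition}\label{chu}
The predual of a von Neumann algebra has the Radon--Nikodym property if and only if the algebra is isomorphic to a product $\prod_\alpha\Bd(\HL_\alpha)$.
\end{proposition}

The second is a standard consequence of the comparison of projections \cite[V.1]{Takesaki}. We call an algebra or a projection \emph{$\sigma$-finite} if it is supported by a single normal state.

\begin{proposition}\label{structure}
Every von Neumann algebra is isomorphic to $\prod_\alpha\NN_\alpha\vt\Bd(\HL_\alpha)$ with $\sigma$-finite $\NN_\alpha$.
\end{proposition}
\begin{proof}
By Zorn's lemma it suffices to find one non-zero central summand of this form in a given $\MM\neq0$. Take a $\sigma$-finite projection $p\ne0$ and a maximal orthogonal family $\{p_i\}_{i\in\Gamma}$ of projections equivalent to $p$. Put $r=I-\sum_ip_i$. There is a central projection $z$ with $zr\precsim zp$ and $(I-z)p\precsim(I-z)r$, and $z\neq0$ by maximality. If $\Gamma$ is finite, then $z$ is $\sigma$-finite. Otherwise $z\sim\sum_izp_i$, so $z\MM\cong zp\MM p\vt\Bd(\ell_2(\Gamma))$.
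\end{proof}

\section{Main results}
\label{main}

We first study closures of operator graphs in arbitrary dimension. Call a state $\rho$ \emph{faithful on} $\OS$ if $\tr(\rho A)>0$ for every non-zero positive $A\in\OS$. On a separable space such a state always exists.

\begin{theorem}\label{faithful}
Let $\OS\subset\Bd(\HH)$ be a closed operator system on which some state $\rho \in \Tc(\HH)$ is faithful. Then $\OS=\GC(\Phi)$ for some channel if and only if $\OS$ has a countable total subset. In that case the environment can be chosen classical.
\end{theorem}
\begin{proof}
Let $\OS=\GC(\Phi)$. The operators $V_i^*V_i$ lie in $\OS$, and $\sum_i\tr(\rho V_i^*V_i)=1$. So only countably many $V_i$ are non-zero, and the total set $\{V_i^*V_j\}$ is countable. The rest is Proposition \ref{duan}.
\end{proof}

\begin{corollary}
For a non-empty set $\Gamma$, consider the $wo$-closed system of diagonal operators
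\[
\OS=\{(\lambda+f)\oplus(\lambda-f) : \lambda\in\mathbb C,\ f\in\ell_\infty(\Gamma)\}\subset\Bd(\ell_2(\Gamma)\oplus\ell_2(\Gamma)).
\]
It is the closure of an operator graph if and only if $|\Gamma|\le2^{\aleph_0}$. For $|\Gamma|=\aleph_2$ this is equivalent to the negation of the continuum hypothesis.
\end{corollary}
\begin{proof}
The coefficient $\lambda$ is the average of two diagonal entries, so it is given by a state. This state is faithful on $\OS$, because positivity implies $|f|\le\lambda$. Since $\OS$ is weak$^*$ isomorphic to $\mathbb C\oplus\ell_\infty(\Gamma)$, Theorem \ref{faithful} asks whether countably many bounded functions separate the points of $\ell_1(\Gamma)$. Such functions give an injection $\Gamma\to\mathbb C^{\Nat}$, so $|\Gamma|\le2^{\aleph_0}$. Conversely, if $\Gamma\subset[0,1]$, the monomials separate $\ell_1(\Gamma)$, since a finite measure on $[0,1]$ is determined by its moments.
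\end{proof}

In the absence of a faithful state, a classical environment becomes a real restriction.

\begin{lemma}\label{orbit}
If $\OS$ contains a total resolution of identity $\{A_k\}$, then $\OS\xi$ is separable for every $\xi\in\HH$.
\end{lemma}
\begin{proof}
Since $\sum_k\|A_k^{1/2}\xi\|^2=\|\xi\|^2$, only countably many vectors $A_k\xi$ are non-zero. Their closed span is weakly closed, so it contains $\OS\xi$.
\end{proof}

Let $\Gamma$ be a graph, and write $x\simeq y$ if the vertices $x,y$ are adjacent or equal. The $wo$-closed system $\OS_\Gamma\subset\Bd(\ell_2(\Gamma))$ consists of the operators $X$ with $\langle x|X|y\rangle=0$ whenever $x\not\simeq y$. The condition below uses the orthogonal representations of Lov\'asz \cite{Lovasz}.

\begin{theorem}\label{graphs}
Let $\Gamma$ be a graph of any cardinality.
\begin{enumerate}
\item[(a)] $\OS_\Gamma=\GC(\Phi)$ for some channel if and only if there are unit vectors $v_x$ in a Hilbert space such that $\langle v_x,v_y\rangle\ne0$ exactly when $x\simeq y$.
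\item[(b)] The channel can be chosen with a classical environment if and only if every vertex has at most countably many neighbours.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\OS_\Gamma=\GC(\Phi)$. The Hilbert--Schmidt operators $u_x=\Phi(|x\rangle\langle x|)$ satisfy
\[
\tr(u_xu_y)=\sum_{i,j}|\langle x|V_i^*V_j|y\rangle|^2.
\]
The sum is non-zero exactly when $x\simeq y$, so we take $v_x=u_x/\|u_x\|_2$. Conversely, the isometry $V|x\rangle=v_x\otimes|x\rangle$ gives $\langle x|\Psi(B)|y\rangle=\langle v_x,v_y\rangle\langle x|B|y\rangle$. The range of $\Psi$ lies in $\OS_\Gamma$ and contains the matrix units $|x\rangle\langle y|$ with $x\simeq y$, which are total in $\OS_\Gamma$.

(b) Necessity is Lemma \ref{orbit} with $\xi=|x\rangle$. Conversely, if all degrees are countable, then all connected components are countable. Apply Proposition \ref{duan} to each component and take the union of the resulting families of operators.
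\end{proof}

\begin{corollary}
Every closed operator system on $\HH$ is the closure of an operator graph if and only if $\HH$ is separable. On every non-separable space there is a $wo$-closed system that is neither the $\sigma wo$-closure nor the $wo$-closure of an operator graph.
\end{corollary}
\begin{proof}
The separable case is Proposition \ref{duan}. Otherwise let $\Gamma$ be a star with $\dim\HH$ leaves. In Theorem \ref{graphs}(a) the vector of the centre would be non-orthogonal to uncountably many orthonormal vectors, contradicting Bessel's inequality. The proof of necessity in (a) uses only matrix entries, so it applies to $wo$-closures as well.
\end{proof}

For algebras all three versions of the problem can be solved, and the answers are different.

\begin{theorem}\label{algebras}
Let $\MM\subset\Bd(\HH)$ be a $C^*$-algebra containing $I$.
\begin{enumerate}
\item[(a)] $\MM=\GG(\Phi)$ for some channel if and only if $\MM$ is a von Neumann algebra isomorphic to $\prod_\alpha\Bd(\HL_\alpha)$.
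\item[(b)] $\MM=\GC(\Phi)$ for some channel if and only if $\MM$ is a von Neumann algebra isomorphic to $\prod_\alpha\NN_\alpha\vt\Bd(\HL_\alpha)$, where each $\NN_\alpha$ has a separable predual.
\item[(c)] The channel in (b) can be chosen with a classical environment if and only if $\MM$ is a product of von Neumann algebras with separable preduals.
\end{enumerate}
\end{theorem}
\begin{proof}
Isomorphisms of von Neumann algebras are normal and completely positive, so they preserve the three properties.

(a) Sufficiency was noted in section \ref{notation}. If $\MM=\GG(\Phi)$, then $\MM$ is closed by Proposition \ref{range}, and by \eqref{twosided} its predual embeds isomorphically into $\Tc(\HE)$. The Radon--Nikodym property passes to closed subspaces and isomorphic copies. It remains to apply Proposition \ref{chu}, first to $\Bd(\HE)$ and then to $\MM$.

(b) Let $\MM=\GC(\Phi)$, and decompose $\MM$ as in Proposition \ref{structure}. Each $\NN_\alpha$ is isomorphic to a corner $q\MM q$, in which the map $q\Psi(\cdot)q$ has dense range. By Theorem \ref{faithful}, $\NN_\alpha$ has a countable total subset $\{X_n\}$. Let $\xi$ be the cyclic vector in the GNS representation of a faithful normal state of $\NN_\alpha$. The vectors $X_n\xi$ span a weakly dense, hence norm dense, subspace. So $\NN_\alpha$ acts faithfully and normally on a separable space, and its predual is separable.

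Conversely, Proposition \ref{duan} gives normal unital completely positive maps $\Psi_\alpha:\Bd(\ell_2)\to\NN_\alpha$ with dense range. The product of the maps $\Psi_\alpha\otimes\mathrm{id}_{\Bd(\HL_\alpha)}$ has dense range in $\MM$.

(c) For sufficiency, apply Proposition \ref{duan} to each summand. For necessity, decompose $\MM$ as in (b). Slicing with a normal state of $\NN_\alpha$ gives a normal unital positive map of $\MM$ onto $\Bd(\HL_\alpha)$. It carries a total resolution of identity to a total one. By Lemma \ref{orbit}, $\HL_\alpha$ is separable, so each summand has a separable predual.
\end{proof}

By (a), the $wo$-closed system $L_\infty[0,1]\subset\Bd(L_2[0,1])$ is not the operator graph of any channel. Hence the theorem of \cite{Yashin} fails without the closure, whichever channel is used. By (c), for non-separable $\HH$ even $\Bd(\HH)$ has no total resolution of identity. This answers the question raised in the conclusion of \cite{Yashin}.

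\medskip
We now turn to operator graphs of general form on a separable space. To each set $W$ of finitely supported weights on $\Nat$ we attach an operator system $\OS_W$. Whether $\OS_W$ is an operator graph will be governed by the combinatorics of $W$, and we will choose $W$ to encode a tree.

The construction uses stable random variables with exponents tending to $1$. This device comes from the theory of subspaces of $L_1$ \cite{BR,GKL}.

\begin{lemma}\label{stable}
There are exponents $p_j\in(1,2)$ with $p_j\to1$, integers $N_j\ge j$, and real random variables $g$ and $\xi_{jk}$ $(j\in\Nat,\ k\le N_j)$ with the following properties. For every finitely supported real array $a=(a_{jk})$ with rows $a_j$,
\begin{equation}\label{l1}
\frac12\sum_j\|a_j\|_{p_j}\le\Ex\Big|\sum_{j,k}a_{jk}\xi_{jk}\Big|\le\sum_j\|a_j\|_{p_j}.
\end{equation}
Moreover,
\begin{equation}\label{major}
\frac1{N_j}\sum_{k}|\xi_{jk}|\le g\quad\text{for all }j,\qquad \Ex g\le2.
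\end{equation}
\end{lemma}
\begin{proof}
For $1<p<2$ let $\theta_p$ have characteristic function $e^{-|t|^p}$. Its first absolute moment is $\frac2\pi\int_0^\infty(1-e^{-t^p})t^{-2}\,dt$, which is finite and tends to infinity as $p\to1$. So $\theta_p/\Ex|\theta_p|$ has norm $1$ in $L_1$ and tends to $0$ in probability.

Take independent variables $\xi_j$ with these laws, along a sequence $p_j\to1$. The events $C_j=\{|\xi_j|>1/8\}$ have probabilities tending to $0$, and $\int_{C_j}|\xi_j|\ge7/8$. After passing to a subsequence, the integral of $|\xi_j|$ over $\bigcup_{l>j}C_l$ is at most $1/8$. The disjoint sets $C_j\setminus\bigcup_{l>j}C_l$ then carry at least $3/4$ of the norms of the respective $\xi_j$. Hence
\[
\Ex\Big|\sum_jb_j\xi_j\Big|\ge\Big(\frac34-\frac14\Big)\sum_j|b_j|
\]
for all finitely supported real $(b_j)$.

Let all $\xi_{jk}$ be independent, with $\xi_{jk}$ distributed as $\xi_j$. By stability, $\sum_{j,k}a_{jk}\xi_{jk}$ has the law of $\sum_j\|a_j\|_{p_j}\xi_j$. This gives \eqref{l1}. By the law of large numbers we can choose $N_j\ge j$ so that $u_j=N_j^{-1}\sum_{k\le N_j}|\xi_{jk}|$ satisfies $\Ex|u_j-1|\le2^{-j}$. Put $g=1+\sum_j|u_j-1|$.
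\end{proof}

Let $Y$ be the $\ell_1$-sum of the complex spaces $\ell_{p_j}^{N_j}$, with unit vectors $e_{jk}$ and real part $Y_{\mathbb R}$. Fix a countable dense subset $D$ of the unit ball of $Y_{\mathbb R}$. Let $\WW$ be the countable set of finitely supported sequences $w=(w_j)$ in $\mathbb Q\cap[0,1]$. Put $\Lambda=D\sqcup\WW$, and fix $\varepsilon\in(0,1]$.

Given $W\subset\WW$, we define countably many \emph{tests} $(x;y_1,\dots,y_n)$, where $x\in\Lambda$ and $y_k\in Y_{\mathbb R}$:
\begin{itemize}
\item for each $y\in D$, the test $(y;y)$;
\item for each $(w,j)\in\WW\times\Nat$, the test with $x=w$, $n=N_j$ and
$y_k=\varepsilon\,1_W(w)\,w_j\,e_{jk}/N_j$.
\end{itemize}
In both cases $\sum_k\|y_k\|\le1$.

Let $(h,f)\in\ell_\infty(\Lambda)\oplus Y^*$. For each test, each $m \in \Nat$, and each tuple $(s_1,\dots,s_n)$ of Hermitian $m\times m$ contractions with entries in $\mathbb Q+i\mathbb Q$, form the matrix
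\begin{equation}\label{block}
h(x)I_m+\sum_{k=1}^nf(y_k)s_k.
\end{equation}
Let $\pi_W(h,f)$ be the direct sum of all these blocks, each repeated countably many times. It acts on a separable space $\HH$ that does not depend on $W$. We define $\OS_W$ to be the range of $\pi_W$.

Among the blocks are the scalars $h(x)$ for $x\in\Lambda$, and $h(y)\pm f(y)$ for $y\in D$. Since $\|f\|\le2\sup_{y\in D}|f(y)|$, we get
\begin{equation}\label{norm}
\max(\|h\|,\|f\|/2)\le\|\pi_W(h,f)\|\le\|h\|+\|f\|.
\end{equation}
Each matrix entry of $\pi_W(h,f)$ is given by an element of $\ell_1(\Lambda)\oplus Y$, so $\pi_W$ is weak$^*$ continuous. By \eqref{norm} it is a weak$^*$ homeomorphism onto a closed subspace. Because of the infinite repetition, $\OS_W$ is also $wo$-closed. Finally, $\pi_W(1,0)=I$ and $\pi_W(h,f)^*=\pi_W(\bar h,\bar f)$, where $\bar f(y)=\overline{f(y)}$ for $y\in Y_{\mathbb R}$. So $\OS_W$ is an operator system.

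\begin{lemma}\label{yes}
Suppose that $\Nat$ is partitioned into non-empty finite sets $K_1,K_2,\dots$ such that $\sum_i\max_{j\in K_i}w_j\le1$ for all $w\in W$. Then $\OS_W=\GG(\Phi)$ for a channel with a classical environment.
\end{lemma}
\begin{proof}
Let $Y_i$ be the real span of the $e_{jk}$ with $j\in K_i$, and define $U_i:Y_i\to L_1$ by $U_ie_{jk}=\xi_{jk}$. For a finite partition $\Omega_i$ of the probability space, let
\[
\Delta_i:L_1\to\ell_1(\Omega_i),\qquad\Delta_i\varphi=\Big(\int_\omega\varphi\Big)_{\omega\in\Omega_i}.
\]
This is a positive contraction. Conditional expectations on finite partitions approximate the identity uniformly on compact subsets of $L_1$, and $Y_i$ is finite-dimensional. So by \eqref{l1} we can choose $\Omega_i$ with $\|\Delta_iU_iy\|\ge\|y\|/4$ on $Y_i$.

Put $\Omega=\bigsqcup_i\Omega_i$ and $J=\frac14\bigoplus_i\Delta_iU_i:Y_{\mathbb R}\to\ell_1(\Omega)$. Then $\|y\|/16\le\|Jy\|\le\|y\|/4$. Define non-negative elements of $\ell_1(\Omega)$ by
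\[
\sigma_y=|Jy|\quad(y\in D),\qquad
\sigma_w=\frac{1_W(w)}4\bigoplus_i\Big(\max_{j\in K_i}w_j\Big)\Delta_ig\quad(w\in\WW).
\]
By the hypothesis and \eqref{major}, $\|\sigma_x\|\le1/2$ for all $x\in\Lambda$. Again by \eqref{major} and the positivity of $\Delta_i$, every test satisfies
\begin{equation}\label{dom}
\sum_k|Jy_k|\le\sigma_x\quad\text{pointwise on }\Omega.
\end{equation}

Extend $J$ to $Y$ by complex linearity. For $\omega\in\Omega$ put $h_\omega(x)=\sigma_x(\omega)$ and $f_\omega(y)=(Jy)(\omega)$. Consider the operators
\[
A_\omega^\pm=\tfrac12\pi_W(h_\omega,\pm f_\omega)\quad(\omega\in\Omega),\qquad
A_x=(1-\|\sigma_x\|)\,\pi_W(1_{\{x\}},0)\quad(x\in\Lambda).
\]
They belong to $\OS_W$, they are positive by \eqref{dom}, and their sum is $\pi_W(1,0)=I$. The corresponding channel therefore has $\GG(\Phi)\subset\OS_W$. For $b\in\ell_\infty(\Omega)$ and $b'\in\ell_\infty(\Lambda)$, its graph contains
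\[
\sum_\omega b_\omega(A_\omega^+-A_\omega^-)+\sum_xb'_xA_x=\pi_W(h,J^*b),\qquad h(x)=(1-\|\sigma_x\|)b'_x.
\]
Here $h$ can be any element of $\ell_\infty(\Lambda)$, since $1-\|\sigma_x\|\ge1/2$. Also $J^*$ is onto $Y^*$, by the Hahn--Banach theorem applied to real and imaginary parts. Hence $\GG(\Phi)=\OS_W$.
\end{proof}

The opposite implication has to deal with an arbitrary quantum environment. This is the purpose of the matrices $s_k$ in \eqref{block}.

\begin{lemma}\label{no}
If $\OS_W$ is an operator graph, then there is an infinite set $L\subset\Nat$ with $\sup_{w\in W}\sum_{j\in L}w_j<\infty$.
\end{lemma}
\begin{proof}
Let $\OS_W=\Psi(\Bd(\HE))$. The map $\pi_W^{-1}\Psi$ is weak$^*$ continuous and surjective. So there are $\sigma_x\in\Tc(\HE)$ and a bounded map $J:Y\to\Tc(\HE)$ such that
\[
\Psi(B)=\pi_W(h_B,f_B),\qquad h_B(x)=\tr(B\sigma_x),\qquad f_B(y)=\tr(B\,Jy).
\]
Since $h_B(x)$ is a block of $\Psi(B)$, each $\sigma_x$ is a state. Since $\Psi$ preserves adjoints, $Jy$ is self-adjoint for $y\in Y_{\mathbb R}$. Since $J^*$ is onto, there is $c>0$ with $\|Jy\|_1\ge c\|y\|$ for all $y$.

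\emph{Step 1.} We claim that for every test and every finite-rank projection $R$ on $\HE$,
\begin{equation}\label{key}
\sum_k\|R(Jy_k)R\|_1\le\tr(R\sigma_x).
\end{equation}
Let $\eta_1,\dots,\eta_m$ be an orthonormal basis of $R\HE$, and let $z_k$ be the matrix of $R(Jy_k)R$ in this basis. Each $m\times m$ block
\[
\Psi_s(B)=\tr(B\sigma_x)I_m+\sum_k\tr(B\,Jy_k)s_k
\]
of $\Psi$ is completely positive. The operator matrix $[\,|\eta_a\rangle\langle\eta_b|\,]_{a,b}$ is positive, so
\[
0\le\sum_{a,b=1}^m\big(\Psi_s(|\eta_a\rangle\langle\eta_b|)\big)_{ab}=\tr(R\sigma_x)+\sum_k\tr(z_ks_k).
\]
By density this holds for all Hermitian contractions $s_k$. Taking $s_k=-\operatorname{sign}z_k$ gives \eqref{key}.

For any projection $R$ put
\[
\mu_j(R)=\frac1{N_j}\sum_{k=1}^{N_j}\|R(Je_{jk})R\|_1.
\]
For finite-rank $R$, inequality \eqref{key} gives
\begin{equation}\label{cost}
\varepsilon w_j\,\mu_j(R)\le\tr(R\sigma_w),\qquad w\in W,\ j\in\Nat.
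\end{equation}

\emph{Step 2.} Let $P$ be a projection of finite rank $d$, and let $Q=I-P$. We claim that
\begin{equation}\label{escape}
\liminf_{j\to\infty}\mu_j(Q)\ge c.
\end{equation}
Fix $n\le j$ and an $n$-element set $F\subset\{1,\dots,N_j\}$. Put
\[
r_k=Je_{jk}-Q(Je_{jk})Q=P(Je_{jk})+Q(Je_{jk})P.
\]
Then $\|r_k\|_2\le\|Je_{jk}\|_2\le\|J\|$, and every linear combination of the $r_k$ has rank at most $2d$. By the parallelogram law there are signs with $\|\sum_{k\in F}\pm r_k\|_2\le\|J\|\sqrt n$. The trace norm of this sum is then at most $\|J\|\sqrt{2dn}$. With the same signs,
\[
c\,n^{1/p_j}\le\Big\|\sum_{k\in F}\pm Je_{jk}\Big\|_1\le\|J\|\sqrt{2dn}+\sum_{k\in F}\|Q(Je_{jk})Q\|_1.
\]
Averaging over $F$ and dividing by $n$, we obtain
\[
\mu_j(Q)\ge c\,n^{1/p_j-1}-\|J\|\sqrt{2d/n}.
\]
Letting first $j\to\infty$ and then $n\to\infty$ proves \eqref{escape}.

\emph{Step 3.} For fixed $j$, the number $\mu_j(Q)$ is the supremum of $\mu_j(R)$ over finite-rank projections $R\le Q$. So \eqref{escape}, applied to $P=R_1+\dots+R_{i-1}$, lets us choose inductively $j_1<j_2<\cdots$ and mutually orthogonal finite-rank projections $R_i$ with $\mu_{j_i}(R_i)\ge c/2$. By \eqref{cost}, every $w\in W$ satisfies
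\[
\frac{\varepsilon c}2\sum_iw_{j_i}\le\sum_i\tr(R_i\sigma_w)\le1.
\]
Take $L=\{j_1,j_2,\dots\}$.
\end{proof}

It remains to encode trees by weights. A finite sequence $t=(t_1,\dots,t_n)$ determines consecutive intervals $K_1(t),\dots,K_n(t)$ of $\Nat$, starting at $1$, of lengths $t_1,\dots,t_n$. For a tree $T$ put
\[
W(T)=\Big\{w\in\WW : \sum_{i}\max_{j\in K_i(t)}w_j\le1\ \text{ for all }t\in T\Big\}.
\]
The idea of letting an infinite branch select a partition into finite intervals is borrowed from Kurka's work on subspaces of $c_0$ \cite{Kurka}. The next lemma is a form of Pt\'ak's lemma \cite{Ptak}.

\begin{lemma}\label{tree}
If $T$ has no infinite branch, then $\sup_{w\in W(T)}\sum_{j\in L}w_j=\infty$ for every infinite $L\subset\Nat$.
\end{lemma}
\begin{proof}
Call a set $F\subset\Nat$ \emph{admissible} if $|F|\le1$, or if for some $t\in T$ its points lie in pairwise different intervals $K_i(t)$. Let $\mathcal F$ be the closure of the family of admissible sets in the compact space $2^{\Nat}$.

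Suppose that $\mathcal F$ contains an infinite set $\{l_1<l_2<\cdots\}$. For every $n\ge1$, some $t\in T$ places $l_1,\dots,l_{n+1}$ in different intervals. This $t$ has length greater than $n$. For $i\le n$ the point $l_{i+1}$ lies to the right of $K_i(t)$, so $t_i<l_{i+1}$. Thus the finitely branching tree $\{t\in T : t_i<l_{i+1}\text{ for all }i\}$ is infinite. By K\"onig's lemma it has an infinite branch, a contradiction.

So all members of $\mathcal F$ are finite. The continuous functions $\chi_j(F)=1_F(j)$ on $\mathcal F$ are uniformly bounded and tend to zero pointwise, hence weakly in $C(\mathcal F)$. Let $M\in\Nat$. By Mazur's theorem, some finite convex combination $\sum_{j\in L}\lambda_j\chi_j$ with rational coefficients has norm at most $1/M$. Put $w_j=M\lambda_j$ for $j\in L$, and $w_j=0$ otherwise. Then $\sum_{j\in F}w_j\le1$ for every admissible $F$, which means that $w\in W(T)$. Also $\sum_{j\in L}w_j=M$.
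\end{proof}

\begin{theorem}\label{complete}
Let $\HH$ be separable and infinite-dimensional. The operator graphs in $\mathrm{OS}(\HH)$ form a complete analytic set; in particular, this set is not Borel. Moreover, for every $\varepsilon\in(0,1]$ there is a Borel map $T\mapsto\OS^T$ from trees to $wo$-closed operator systems on $\HH$ with the following properties.
\begin{enumerate}
\item[(a)] If $T$ has an infinite branch, then $\OS^T$ is the operator graph of a channel with a classical environment.
\item[(b)] If $T$ has no infinite branch, then $\OS^T$ is not the operator graph of any channel.
\item[(c)] For any two trees there is a unital linear $\sigma wo$-homeomorphism $\theta:\OS^T\to\OS^{T'}$ with $\|\theta(X)-X\|\le2\varepsilon\|X\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that the set is analytic. Since $\HH$ is separable, the range of the isometry $V$ lies in $\HK\otimes\HE_0$ for a separable subspace $\HE_0$. So we may always take $\HE=\ell_2$. The channels $\hat\Phi:\Tc(\HH)\to\Tc(\ell_2)$ form a Polish space under pointwise norm convergence. In \eqref{twosided} it suffices to consider rational $c$ and a countable dense set of $\rho$. By Proposition \ref{range}, the pairs $(\OS,\hat\Phi)$ with $\OS=\GG(\Phi)$ thus form a Borel set. Its projection is analytic.

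All separable infinite-dimensional Hilbert spaces are isomorphic, so we may work on the space constructed above. Put $\OS^T=\OS_{W(T)}$. An infinite branch of $T$ determines a partition of $\Nat$ into finite intervals that satisfies the hypothesis of Lemma \ref{yes}. This proves (a). Lemmas \ref{no} and \ref{tree} prove (b). From \eqref{block} we have
\[
\|\pi_W(h,f)-\pi_{W'}(h,f)\|\le\varepsilon\|f\|
\]
for all $W,W'\subset\WW$. By \eqref{norm}, the map $\theta=\pi_{W(T')}\pi_{W(T)}^{-1}$ satisfies (c).

We check that $T\mapsto\OS^T$ is Borel. For each $w$ the set $\{T : w\in W(T)\}$ is closed, so $T\mapsto W(T)\in2^{\WW}$ is Borel. Let
\[
Z=\{(h,f) : \|h\|\le1,\ \|f\|\le2\},
\]
which is weak$^*$ compact. The map $(W,z)\mapsto\pi_W(z)$ on $2^{\WW}\times Z$ is bounded and has continuous matrix entries, so it is $\sigma wo$-continuous. Hence, for $\rho\in\Tc(\HH)$ and $a\ge0$, the set
\[
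\{(W,z)\in2^{\WW}\times Z : \|\pi_W(z)\|\le1,\ |\tr(\rho\,\pi_W(z))|\ge a\}
\]
is compact. By \eqref{norm}, the unit ball of $\OS_W$ lies in $\pi_W(Z)$, and the supremum defining $\|\rho\|_{\OS_W}$ is attained on this compact ball. So the projection of the displayed set is $\{W : \|\rho\|_{\OS_W}\ge a\}$, which is therefore closed. Thus $W\mapsto\OS_W$ is Borel.

By (a) and (b), the preimage of the set of operator graphs under $T\mapsto\OS^T$ is the complete analytic set of trees with an infinite branch. This finishes the proof.
\end{proof}

\section{Conclusion}

Closedness characterizes closures of operator graphs on separable spaces, and on no larger space. In arbitrary dimension we found the correct conditions for systems with a faithful normal state, for systems of graphs, and for von Neumann algebras.

For operator graphs themselves, closedness is neither necessary nor sufficient. Proposition \ref{range} characterizes the closed ones by a condition that quantifies over channels. Theorem \ref{complete} shows that this quantifier cannot be removed: no criterion built from the numbers $\|\rho\|_{\OS}$ by countably many Borel operations is correct, even for $wo$-closed systems. By part (c), the answer is not determined by the predual of the system up to isomorphism either.

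We have not obtained an explicit description of all closures of operator graphs on non-separable spaces. We also do not know which countable graphs $\Gamma$ satisfy $\OS_\Gamma=\GG(\Phi)$ without the closure.

\end{document}
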